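\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Comment}
\newtheorem{example}{Example}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Ep}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmax}{\rho_{\max}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Instance-Optimal Gaussian Comparison]{Instance-Optimal Comparison Bounds for Maxima of Gaussian Random Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussian comparison bounds control the change in the distribution of the maximum of a Gaussian random vector $Y$ in $\RR^p$ when each entry of its covariance matrix changes by at most $\Delta$. We give bounds that are optimal, up to universal constants, for every individual $Y$, with no assumption on its mean, variances or rank. For probabilities of rectangles, the worst change is within a universal factor of the change caused by adding independent $N(0,\Delta)$ noise to the coordinates. For the maximum alone, it is determined by two perturbations, independent noise and common noise. For unit variances we deduce the rates $(1+a_p)\sqrt{\Delta\log p}$ and $(1+a_p)^2\Delta/\tau^2$, where $a_p$ is the expected maximum and $\tau^2$ is the smallest conditional variance of one coordinate given another. These improve the known bounds in the degenerate and nondegenerate cases, respectively. We give examples showing sharpness and an application to the multiplier bootstrap.
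\end{abstract}

\maketitle

\section{Introduction}

We determine, up to universal constants, how far the distribution of the maximum of a given Gaussian random vector can move when its covariance matrix is perturbed in the max norm. We also solve the corresponding problem for probabilities of rectangles, where the answer is simplest. Let $X$ and $Y$ be Gaussian random vectors in $\RR^p$ with the same mean and with covariance matrices that differ by at most $\Delta$ in each entry. Let $\rho(X,Y)$ be the largest difference between the probabilities that they assign to a rectangle. We prove that
\begin{equation}\label{eq:main}
\rho(X,Y)\le C\rho(Y+\sqrt\Delta Z,Y),
\end{equation}
where $Z\sim N(0,I)$ is independent of $Y$. This inequality has three features: (i) it requires no assumption on the covariance matrices; (ii) the constant $C$ is universal, and in particular does not depend on $p$; and (iii) it is optimal for every $Y$ and $\Delta$. Indeed, $Y+\sqrt\Delta Z$ is itself an admissible choice of $X$, so no bound depending only on $\Delta$ and the law of $Y$ can improve on (\ref{eq:main}) by more than the factor $C$.

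The problem goes back to Chernozhukov, Chetverikov and Kato \cite{CCK15}, who built on the quantitative Sudakov--Fernique inequality of \cite{Cha05}. Suppose for this discussion that $Y$ is centered with unit variances, and let $a_p=\Ep[\max_jY_j]\le\sqrt{2\log p}$. Theorem 2 of \cite{CCK15} bounds the Kolmogorov distance between the maxima by
\[
C\bigl[\Delta\{1\vee a_p^2\vee\log(1/\Delta)\}\log p\bigr]^{1/3}.
\]
To our knowledge, the best bound in $\Delta$ and $p$ for unrestricted correlations is $C\sqrt\Delta\log p$, from Proposition 2.1 of \cite{CCKK22}. Bounds that are nearly linear in $\Delta$ hold when the smallest eigenvalue is bounded away from zero \cite{FK21,Lop22}. More generally, with $\tau^2=\min_{j\ne k}\Var(Y_j\mid Y_k)$, Proposition 1.1 of \cite{FKLZ23} gives $C\tau^{-2}\Delta(\log p)(1\vee|\log\Delta|)$. Each of these is a worst-case bound over a class of covariance matrices. From (\ref{eq:main}) we obtain
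\begin{equation}\label{eq:intro}
\rho(X,Y)\le C\min\bigl\{(1+a_p)\sqrt{\Delta\log p},\ (1+a_p)^2\Delta/\tau^2\bigr\},
\end{equation}
which improves all of them. The first term is sharp for all values of $p$, $a_p$ and $\Delta$. The second has no factor $\log(1/\Delta)$, and we show that its power of $\tau$ is optimal, a point left open in \cite{FKLZ23}.

Two recent papers on the high-dimensional central limit theorem are closely related. Lopes and Masini \cite{LM26} prove a nearly linear Gaussian comparison bound in terms of the \emph{relative} errors in the variances of $Y_j$ and $Y_j\pm Y_k$. This discrepancy contains information that $\Delta$ does not, so their result and ours are complementary. Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK26} prove Berry--Esseen bounds over rectangles which, like (\ref{eq:intro}), retain the expected maximum.

Our proof starts from a known device: Slepian's inequality \cite{Sle62} becomes applicable after independent noise is added to one vector and common noise to the other. The device is familiar from the study of log-correlated fields; see Section 3.10.2 of \cite{CFG26} for a recent use with rectangle probabilities. There the noise is removed by a union bound. In general this shifts the thresholds by an amount of order $\sqrt{\Delta\log p}$, which can be very wasteful. Our main contribution is to remove the noise at the cost of a constant factor only, by extrapolating from two noise levels. The tools are log-concavity and the Gaussian isoperimetric inequality. Anti-concentration bounds enter only when we evaluate the right side of (\ref{eq:main}).

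Section \ref{sec:comp} states the comparison bounds and applies them to the multiplier bootstrap. Section \ref{sec:anti} states the anti-concentration bounds that we use. The proofs are in Sections \ref{sec:pf2} and \ref{sec:pf3}, except for one lemma, which is proved in the Appendix.

{\bf Notation}. Throughout, $p\ge2$, and $c,C>0$ are universal constants whose values may change from line to line. We write $\one$ for the vector of ones, $J=\one\one^T$, and $\phi,\Phi$ for the standard Gaussian density and distribution function. The variables $Z\sim N(0,I)$ and $\zeta\sim N(0,1)$ are independent of each other and of everything else. Inequalities between vectors are coordinatewise, and $\|\cdot\|_\infty$ is the supremum norm. For a random vector $V$, put $F_V(x)=\Pr(\max_jV_j\le x)$. The L\'evy concentration function of a random variable $\xi$ is $\LL(\xi,\epsilon)=\sup_x\Pr(|\xi-x|\le\epsilon)$.

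\section{Comparison Bounds and Multiplier Bootstrap}\label{sec:comp}

\subsection{Comparison bounds}

Fix $\Delta>0$ and a Gaussian random vector $Y$ in $\RR^p$ with mean $\mu$ and covariance matrix $\Sigma^Y=(\sigma^Y_{jk})$. Let $\BB(Y,\Delta)$ be the class of Gaussian random vectors $X$ with mean $\mu$ and
\[
\max_{1\le j,k\le p}|\sigma^X_{jk}-\sigma^Y_{jk}|\le\Delta .
\]
We consider the distances
\[
\rmax(X,Y):=\|F_X-F_Y\|_\infty,\qquad \rho(X,Y):=\sup_R|\Pr(X\in R)-\Pr(Y\in R)|,
\]
where $R$ ranges over all rectangles, that is, all products of $p$ intervals. Clearly $\rmax\le\rho$. The sensitivity of $\max_jY_j$ to independent noise and to common noise is measured by
\[
\kappa_Y(t):=\rmax(Y+\sqrt tZ,Y)\vee\rmax(Y+\sqrt t\,\zeta\one,Y).
\]

\begin{theorem}[Comparison of maxima]\label{thm:max}
For every Gaussian random vector $Y$ and every $\Delta>0$,
\[
\kappa_Y(\Delta)\le\sup_{X\in\BB(Y,\Delta)}\rmax(X,Y)\le C\kappa_Y(13\Delta).
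\]
\end{theorem}
\begin{proof} See Section \ref{sec:pf2}. \end{proof}

Some rescaling of $\Delta$ is unavoidable here; see Example \ref{ex:scale}. For rectangles, both the rescaling and the common noise can be dispensed with.

\begin{theorem}[Comparison over rectangles]\label{thm:rect}
For every Gaussian random vector $Y$ and every $\Delta>0$,
\[
\rho(Y+\sqrt\Delta Z,Y)\le\sup_{X\in\BB(Y,\Delta)}\rho(X,Y)\le C\rho(Y+\sqrt\Delta Z,Y).
\]
\end{theorem}
\begin{proof} See Section \ref{sec:pf2}. \end{proof}

In both theorems the lower bound is immediate, since the perturbed vectors belong to $\BB(Y,\Delta)$. The upper bounds have the following more explicit consequences, also proved in Section \ref{sec:pf2}.

\begin{corollary}[Comparison and anti-concentration]\label{cor:levy}
For every Gaussian random vector $Y$ and every $\Delta>0$,
\[
c\,\LL\bigl(\max_jY_j,\sqrt\Delta\bigr)^2\le\sup_{X\in\BB(Y,\Delta)}\rmax(X,Y)\le C\LL\bigl(\max_jY_j,\sqrt{\Delta\log p}\bigr).
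\]
\end{corollary}

Thus anti-concentration is necessary for comparison. Conversely, any anti-concentration inequality for $Y$ yields a comparison bound, including those of \cite{DZ20,Vij26}, which allow for small variances. When all $\sigma_j^2:=\sigma^Y_{jj}$ are positive, define
\begin{equation}\label{eq:param}
\underline\sigma:=\min_j\sigma_j,\quad a_p:=\Ep\Bigl[\max_j\frac{Y_j-\mu_j}{\sigma_j}\Bigr],\quad \tau^2:=\min_{j\ne k}\Var(Y_j\mid Y_k).
\end{equation}
Note that $\tau^2$ is at least the smallest eigenvalue of $\Sigma^Y$.

\begin{corollary}[Explicit rates]\label{cor:rates}
If $\underline\sigma>0$, then for every $X\in\BB(Y,\Delta)$,
\[
\rho(X,Y)\le C\min\Bigl\{\frac{(1+a_p)\sqrt{\Delta\log p}}{\underline\sigma},\ \frac{(1+a_p)^2\Delta}{\tau^2}\Bigr\},
\]
where the second term is infinite if $\tau=0$.
\end{corollary}

\begin{remark}[What is left open]
Theorem \ref{thm:rect}, and Theorem \ref{thm:max} applied to $(Y,-Y)$, give upper bounds for the maximum of moduli $\max_j|Y_j|$. We have not proved that these are optimal for each $Y$ when the distance is restricted to centered cubes. Nor have we determined the best constant in place of $13$.
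\end{remark}

\begin{example}[The constant $13$ cannot be replaced by $1$]\label{ex:scale}
Let $\Delta=1/\log p$, $\mu=(0,-3/2,\dots,-3/2)^T$, $g\sim N(0,1)$ and $Y=\mu+g\one$. Then $X=\mu+\sqrt{1-\Delta}\,g\one+\sqrt{2\Delta}Z$ belongs to $\BB(Y,\Delta)$. As $p\to\infty$, we have $\sqrt\Delta\max_jZ_j\to\sqrt2<3/2$ in probability, so $\kappa_Y(\Delta)\to0$. However, $\max_jX_j\to g+1/2$ in probability, whereas $\max_jY_j=g$.
\end{example}

\begin{example}[Sharpness of the first rate]\label{ex:first}
Let $p\ge2$, $0\le A\le\sqrt{2\log p}$ and $\Delta=s^2>0$. We construct a centered $Y$ with unit variances and $a_p\le A$ such that
\begin{equation}\label{eq:lower}
\rmax(Y+sZ,Y)\ge c\min\{1,(1+A)\sqrt{\Delta\log p}\}.
\end{equation}
Put $m=\lfloor e^{A^2/4}\rfloor\le\sqrt p$ and $n=\lfloor p/m\rfloor$, so that $n\ge2$ and $\log n\ge c\log p$. Let $Y$ consist of $m$ independent standard Gaussian variables, each repeated at least $n$ times. Then $a_p\le\sqrt{2\log m}\le A$. With $M=\max_jY_j$, we have $\max_j(Y_j+sZ_j)\ge M+sV$, where $V$ is the maximum of $n$ independent standard Gaussian variables and is independent of $M$.

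Let $M'$ be an independent copy of $M$. The function $\Lambda(t)=\Pr(M'-M<t)-1/2$ is odd and non-decreasing, and the density of $V$ is larger at $t$ than at $-t$ for $t>0$. Hence, for every $v>0$,
\begin{align*}
\rmax(Y+sZ,Y)&\ge\Pr(M\le M')-\Pr(M+sV\le M')=\Ep[\Lambda(sV)]\\
&\ge\Lambda(sv)\{1-\Phi(v)^n-\Phi(-v)^n\}.
\end{align*}
Choose $v$ with $\Phi(-v)=1/(2n)$. Then $v\ge c\sqrt{\log p}$, and the term in braces exceeds $1/4$. By the Gumbel limit theorem (\cite{LLR83}, Theorem 1.5.3), $M$ lies with probability at least $1/2$ in an interval of length $C(1+\log m)^{-1/2}\le C/(1+A)$. Cutting this interval into pieces shorter than $t$ and using the Cauchy--Schwarz inequality, we get $\Lambda(t)=\Pr(|M-M'|<t)/2\ge c\min\{1,(1+A)t\}$. This proves (\ref{eq:lower}).
\end{example}

\begin{example}[Sharpness of the power of $\tau$]\label{ex:tau}
Let $p$ be large and odd, let $g\sim N(0,I_2)$, and put $Y_j=g_1\cos(2\pi j/p)+g_2\sin(2\pi j/p)$. Then $a_p\le\sqrt2$ and $\tau=\sin(\pi/p)$. Take $s=p^{-2}$ and $\Delta=s^2$. The gap $\gamma$ between the two largest coordinates of $Y$ is at most $|g|\{1-\cos(2\pi/p)\}\le20|g|s$. Keeping only these two coordinates, we have
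\[
\max_j(Y_j+sZ_j)\ge M+D,\qquad M=\max_jY_j,\quad D=sZ'\vee(sZ''-\gamma),
\]
where $Z',Z''$ are independent standard Gaussian variables independent of $g$. Here $\Ep[D^2]\le Cs^2$ and $\Ep[D\mid g]\ge cs1(|g|\le1)$. By Taylor's formula,
\[
\rmax(Y+sZ,Y)\ge\Ep[\Phi(M+D)-\Phi(M)]\ge cs-Cs^2\ge c\Delta/\tau^2 .
\]
Both $\log p$ and $\log(1/\Delta)$ are of order $\log(1/\tau)$. So the power of $\tau$ cannot be lowered in Corollary \ref{cor:rates} or in Proposition 1.1 of \cite{FKLZ23}.
\end{example}

\subsection{Conditional multiplier central limit theorem}

Let $\xi_1,\dots,\xi_n$ be independent centered random vectors in $\RR^p$ with finite second moments, and let $T_n\sim N(0,n^{-1}\sum_i\Ep[\xi_i\xi_i^T])$. The multiplier bootstrap approximates the law of $T_n$ by the conditional law of $S_n^*=n^{-1/2}\sum_i\varepsilon_i\xi_i$, where the $\varepsilon_i$ are independent standard Gaussian variables independent of the data. Write $\rho^*$ for the distance $\rho$ computed with the data held fixed, and put
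\[
\widehat\Delta:=\max_{j,k}\bigl|n^{-1}{\textstyle\sum_i}(\xi_{ij}\xi_{ik}-\Ep[\xi_{ij}\xi_{ik}])\bigr|.
\]

\begin{proposition}[Conditional multiplier central limit theorem]
For every $\delta>0$, on the event $\{\widehat\Delta\le\delta\}$,
\begin{equation}\label{eq:boot}
\rho^*(S_n^*,T_n)\le C\rho^*(S_n^*+\sqrt\delta Z,S_n^*).
\end{equation}
Moreover, if the variances of $T_n$ are bounded away from zero and $a_p$ is defined by (\ref{eq:param}) for $Y=T_n$, then $\rho^*(S_n^*,T_n)\to0$ in probability whenever $\widehat\Delta(1+a_p)^2\log p\to0$ in probability.
\end{proposition}
\begin{proof}
Conditionally on the data, apply Theorem \ref{thm:rect} with $Y=S_n^*$ and Corollary \ref{cor:rates} with $Y=T_n$.
\end{proof}

The right side of (\ref{eq:boot}) depends only on the data and $\delta$. The second assertion removes the factor $\log\log p$ and the upper bound on the variances from Proposition 1 of \cite{CCK15}.

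\section{Anti-concentration Bounds}\label{sec:anti}

Corollary \ref{cor:rates} rests on the following estimates, which concern $Y$ alone.

\begin{theorem}[Anti-concentration]\label{thm:anti}
Let $Y$ be a Gaussian random vector with arbitrary mean and positive variances, and use the notation (\ref{eq:param}).

(i) The density of $\max_jY_j$ is at most $(a_p+6/5)/\underline\sigma$. In particular, $\LL(\max_jY_j,\epsilon)\le2\epsilon(a_p+6/5)/\underline\sigma$ for every $\epsilon>0$.

(ii) If $\tau>0$, then $\rho(Y+\sqrt tZ,Y)\le C(1+a_p)^2t/\tau^2$ for every $t>0$.
\end{theorem}

\begin{remark}[Relation to earlier work]
Compared with Theorem 3 of \cite{CCK15}, part (i) has no logarithmic term and does not involve the largest variance. We claim no novelty for its order. A dimension-free bound for unequal variances and arbitrary means is given in Lemma C.10 of \cite{CMU26}, and such estimates are used in \cite{CCKK26}. Our proof follows the normal cone method of Nazarov \cite{Naz03}. That method was extended to faces of codimension two in \cite{FKLZ23}, and angle-weighted estimates of this kind also appear in \cite{CCKK26}. We include the proof, in Section \ref{sec:pf3}, to keep the paper self-contained.
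\end{remark}

\section{Proofs for Section \ref{sec:comp}}\label{sec:pf2}

We use three classical facts. The Gaussian vectors in them may be degenerate.

\emph{Slepian's inequality} (\cite{Sle62}; \cite{LT91}, Corollary 3.12). If Gaussian vectors $V,V'$ have the same means and variances, and each covariance of $V$ is at most the corresponding covariance of $V'$, then $F_V\le F_{V'}$.

\emph{Log-concavity} \cite{Pre73}. For a Gaussian vector $V$, the function $y\mapsto\Pr(V\le y)$ is log-concave. In particular, so is $F_V$.

\emph{Isoperimetry} \cite{Bor75,ST78}. If a Borel set has standard Gaussian measure at least $1/2$, then its open Euclidean $r$-neighborhood has measure at least $\Phi(r)$.

\subsection{Removing the noise}

For a distribution function $G$ on $\RR$ and $s>0$, define
\[
\theta_G(s):=\sup_x\bigl\{\sqrt{G(x+s)}-\sqrt{G(x)}\bigr\}>0,
\]
and write $\theta_V$ for $\theta_{F_V}$. We shall often use the elementary bounds
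\begin{equation}\label{eq:theta}
\theta_G(t)\le\lceil t/s\rceil\theta_G(s),\qquad \theta_F(s)\le\theta_G(s)+2\|F-G\|_\infty^{1/2}.
\end{equation}
Also, if $G(x)<b<1$, then $x^*=\inf\{y:G(y)\ge b\}$ satisfies
\begin{equation}\label{eq:star}
x^*\ge x,\qquad b\le G(x^*)\le\{\sqrt b+\theta_G(s)\}^2 .
\end{equation}

In the next three lemmas, $V$ is a Gaussian vector, $u(y):=\Pr(V\le y)$, and $W$ is an independent centered Gaussian vector with $\max_j\Var(W_j)\le s^2$. Thus $F_{V+W}(x)=\Ep[u(x\one-W)]$.

\begin{lemma}\label{lem:var}
For every $x\in\RR$, $\Var\sqrt{u(x\one-W)}\le C\theta_{V+W}(s)^2$.
\end{lemma}

\begin{proof}
Write $W=Ag$, where $g$ is a standard Gaussian vector and the rows of $A$ have Euclidean norm at most $s$. Put $\psi(x)=\psi(x,g)=\sqrt{u(x\one-Ag)}$, $H=F_{V+W}=\Ep[\psi^2]$ and $\theta=\theta_H(s)$. Let $m(x)$ be the smallest median of $\psi(x)$; it is non-decreasing in $x$. If $|g-g'|\le r$, then $\psi(x,g)\le\psi(x+rs,g')$ by monotonicity of $u$. Hence, by isoperimetry,
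\begin{equation}\label{eq:iso}
\Pr\{\psi(x)>m(x+rs)\}\le\Phi(-r),\qquad\Pr\{\psi(x)<m(x-rs)\}\le\Phi(-r).
\end{equation}
Let $\Theta=\sup_x\{m(x+s)-m(x)\}\in(0,1]$. Taking integer $r$ in (\ref{eq:iso}), we see that $|\psi(x)-m(x)|$ is stochastically dominated by $\Theta(1+|\zeta|)$. Therefore $\Ep[(\psi(x)-m(x))^2]\le4\Theta^2$, and so
\[
\Var\psi(x)\le4\Theta^2,\qquad\sqrt{H(x)}\le m(x)+2\Theta .
\]

It remains to bound $\Theta$. Choose $x$ with $m(x+s)-m(x)\ge\Theta/2$, and put $b=m(x+s)\ge\Theta/2$. By (\ref{eq:iso}) with $r=1$, the inequalities $\psi(x+2s)\ge b$ and $\psi(x-s)\le m(x)$ hold together with probability at least $2/3$. Since $\psi(x+2s)\ge\psi(x-s)$ always,
\[
H(x+2s)-H(x-s)\ge\tfrac23\{b^2-m(x)^2\}\ge b\Theta/3 .
\]
The left side is at most $6\theta\sqrt{H(x+2s)}\le6\theta(b+3\Theta)\le42b\theta$. Thus $\Theta\le126\theta$.
\end{proof}

The first two assertions of the next lemma say that noise makes the maximum stochastically larger, up to an error that can be measured either before or after the noise is added. The third is an approximate log-concavity in the noise level.

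\begin{lemma}\label{lem:three}
The following inequalities hold on $\RR$:

(i) $F_{V+W}\le F_V+C\theta_V(s)^2$;

(ii) $F_{V+W}\le F_V+C\theta_{V+W}(s)^2$;

(iii) $F_V\cdot\{F_{V+2W}-C\theta_{V+2W}(s)^2\}\le F_{V+W}^2$.
\end{lemma}

\begin{proof}
(i) Put $F=F_V$ and $\theta=\theta_V(s)$. We may assume $4\theta^2<1$. Suppose first that $F(x)\ge4\theta^2$. Then $\sqrt{F(x-s)}\ge\sqrt{F(x)}-\theta>0$, so the concave function $\log u$ is finite near $x\one$. It therefore has a supergradient $\ell$ there:
\[
u(x\one+z)\le F(x)e^{\ell^Tz}\quad\text{for all }z.
\]
Monotonicity of $u$ gives $\ell\ge0$. Taking $z=-s\one$ gives
\[
s\sum_j\ell_j\le\log\frac{F(x)}{F(x-s)}\le-2\log\Bigl(1-\frac{\theta}{\sqrt{F(x)}}\Bigr)\le\frac{4\theta}{\sqrt{F(x)}} .
\]
Hence $\Var(\ell^TW)\le16\theta^2/F(x)$. Since $e^t\le1+4t$ on $[0,2]$,
\[
F_{V+W}(x)\le F(x)e^{8\theta^2/F(x)}\le F(x)+32\theta^2 .
\]
If $F(x)<4\theta^2$, take $x^*$ from (\ref{eq:star}) with $b=4\theta^2$. Then $F_{V+W}(x)\le F_{V+W}(x^*)\le41\theta^2$.

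(ii) The variables $\psi_\pm=\sqrt{u(x\one\pm W)}$ have the same law, and $F_V(x)\ge\psi_+\psi_-$ by log-concavity. Hence
\[
F_V(x)\ge\Ep[\psi_-^2]-\tfrac12\Ep[(\psi_+-\psi_-)^2]\ge F_{V+W}(x)-2\Var\psi_- ,
\]
and Lemma \ref{lem:var} applies.

(iii) Put $\psi=\sqrt{u(x\one-2W)}$. By log-concavity, $u(x\one-W)\ge\sqrt{F_V(x)}\,\psi$. Taking expectations and squaring,
\[
F_{V+W}(x)^2\ge F_V(x)\{F_{V+2W}(x)-\Var\psi\}.
\]
Now apply Lemma \ref{lem:var} to $2W$ and use (\ref{eq:theta}).
\end{proof}

\begin{lemma}[Extrapolation]\label{lem:extra}
Let $G$ be a distribution function. If each of $\theta_G(s)^2$, $\|F_{V+W}-G\|_\infty$ and $\|F_{V+2W}-G\|_\infty$ is at most $\eta$, then $\|F_V-G\|_\infty\le C\eta$.
\end{lemma}

\begin{proof}
By (\ref{eq:theta}), $\theta_{V+W}(s)^2$ and $\theta_{V+2W}(s)^2$ are at most $9\eta$. Lemma \ref{lem:three}(ii) gives $F_V\ge G-C\eta$. Lemma \ref{lem:three}(iii) gives $F_V\cdot(G-K\eta)\le(G+\eta)^2$ for a universal $K\ge1$. We may assume $2K\eta<1$. If $G(x)\ge2K\eta$, then
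\[
F_V(x)\le\frac{(G(x)+\eta)^2}{G(x)-K\eta}=G(x)+(K+2)\eta+\frac{(K+1)^2\eta^2}{G(x)-K\eta}\le G(x)+C\eta .
\]
Otherwise, take $x^*$ from (\ref{eq:star}) with $b=2K\eta$. Then $F_V(x)\le F_V(x^*)\le G(x^*)+C\eta\le C\eta$.
\end{proof}

Both comparison theorems will be deduced from the following result.

\begin{proposition}\label{prop:core}
Let $X\in\BB(Y,\Delta)$. Let $U$ be a centered Gaussian vector, independent of $Y$, whose coordinates are independent with variances in $[13\Delta,52\Delta]$. If
\[
\theta_Y(\sqrt\Delta)^2\le\eta\quad\text{and}\quad F_{Y+U}\ge F_Y-\eta ,
\]
then $\rmax(X,Y)\le C\eta$.
\end{proposition}

\begin{proof}
Put $G=F_Y$ and $\Sigma=\Sigma^Y$, and write $F[S]$ for $F_V$ when $V\sim N(\mu,S)$.

{\bf Step 1}. By Lemma \ref{lem:three}(i) and (\ref{eq:theta}),
\begin{equation}\label{eq:up}
F[\Sigma+\Gamma]\le G+C\eta
\end{equation}
for every positive semidefinite $\Gamma$ with diagonal entries at most $52\Delta$. In particular $\|F_{Y+U}-G\|_\infty\le C\eta$, and so $\theta_{Y+U}(\sqrt{52\Delta})^2\le C\eta$ by (\ref{eq:theta}).

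{\bf Step 2}. Let $D$ be a diagonal matrix with entries in $[0,13\Delta]$. Then $Y+U$ is distributed as $V+W$, where $V\sim N(\mu,\Sigma+D)$ and $W$ is an independent centered Gaussian vector with variances at most $52\Delta$. By Lemma \ref{lem:three}(ii) and Step 1,
\begin{equation}\label{eq:down}
F[\Sigma+D]\ge F_{Y+U}-C\eta\ge G-C\eta .
\end{equation}

{\bf Step 3}. For $k\in\{1,4\}$, let $S_k=\Sigma^X+k\Delta(2I+J)$. The off-diagonal entries of $S_k-\Sigma$ lie in $[0,(k+1)\Delta]$. Its diagonal part $D$ has entries in $[(k+1)\Delta,13\Delta]$, because $3k-1\ge k+1$ and $3k+1\le13$. Thus $\Gamma=D+(k+1)\Delta(J-I)$ is positive semidefinite and has the same diagonal as $D$. Slepian's inequality gives
\[
F[\Sigma+D]\le F[S_k]\le F[\Sigma+\Gamma].
\]
By (\ref{eq:up}) and (\ref{eq:down}), $\|F[S_k]-G\|_\infty\le C\eta$.

{\bf Step 4}. If $W\sim N(0,\Delta(2I+J))$ is independent of $X$, then $F_{X+W}=F[S_1]$ and $F_{X+2W}=F[S_4]$. Lemma \ref{lem:extra} with $s=2\sqrt\Delta$ completes the proof.
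\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}

We need a finite-difference analogue of Glaeser's inequality \cite{Gla63}, which states that $(G')^2\le2G\|G''\|_\infty$ for smooth $G\ge0$.

\begin{lemma}\label{lem:glaeser}
Let $G$ be a distribution function and $G_s(x):=\Ep[G(x+s\zeta)]$. Then $\theta_G(s)^2\le C\|G_s-G\|_\infty$.
\end{lemma}
\begin{proof} See the Appendix. \end{proof}

For $G=F_Y$ we have $G_s=F_{Y+s\zeta\one}$, so that
\begin{equation}\label{eq:thetakappa}
\theta_Y(\sqrt t)^2\le C\kappa_Y(t)\quad\text{for all }t>0 .
\end{equation}
Since $\theta_Y$ is non-decreasing, Proposition \ref{prop:core} applies with $U=\sqrt{13\Delta}Z$ and $\eta=C\kappa_Y(13\Delta)$. \qed

\subsection{Proof of Theorem \ref{thm:rect}}

Put $s=\sqrt\Delta$ and $\rho_0=\rho(Y+sZ,Y)$. The class of rectangles is translation invariant, so adding the same independent noise to two vectors cannot increase $\rho$. By the triangle inequality,
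\begin{equation}\label{eq:subadd}
\rho(Y+s\sqrt nZ,Y)\le n\rho_0,\qquad n=1,2,\dots
\end{equation}
The main task is to bound the modulus $\theta$ by means of $\rho_0$ alone. We begin with two coordinates.

\begin{lemma}\label{lem:square}
If $Q\subset\RR^2$ is a square of side $v\ge s$, with sides parallel to the axes, then $\Pr\{(Y_1,Y_2)\in Q\}\le16\rho_0v^2/s^2$.
\end{lemma}

\begin{proof}
Let $Y'=(Y_1,Y_2)$ have mean $\mu'$ and a covariance matrix with eigenvalues $\lambda_1\le\lambda_2$. Put $\delta(t)=\{(\lambda_1+t)(\lambda_2+t)\}^{-1/2}$. For $y\in\RR^2$ and $t>0$, a Gaussian integral gives
\[
\Ep[e^{-|Y'-y|^2/(2t)}]\le t\delta(t),
\]
with equality at $y=\mu'$. Taking $t=v^2$ and $y$ the center of $Q$, we obtain $\Pr(Y'\in Q)\le e^{1/4}v^2\delta(v^2)\le e^{1/4}v^2\delta(s^2)$.

The function $y\mapsto e^{-|y-\mu'|^2/(2t)}$ is an average of indicators of rectangles. Hence $\rho_0\ge t\{\delta(t)-\delta(t+s^2)\}$. For $t=\lambda_1+s^2$ we have
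\[
\frac{\delta(t+s^2)}{\delta(t)}\le\Bigl(1+\frac{s^2}{2t}\Bigr)^{-1/2}\le1-\frac{s^2}{6t},\qquad\delta(t)\ge\frac{\delta(s^2)}2 .
\]
Thus $\delta(s^2)\le12\rho_0/s^2$, and the lemma follows.
\end{proof}

Call a rectangle $R=\prod_j[l_j,r_j]$ \emph{balanced} if, for some $w>0$,
\[
w\le r_1-l_1\le2w,\qquad r_2-l_2=w,\qquad r_j-l_j\ge w\quad(j\ge3).
\]
For such $R$, put $c_1=(r_1-l_1)/w\in[1,2]$ and $c_j=1$ for $j\ge2$, and define
\[
R^x:=\prod_{j=1}^p[l_j-c_jx,\ r_j+c_jx],\qquad
\widetilde Y:=\Bigl(\frac{Y_j-r_j}{c_j},\frac{l_j-Y_j}{c_j}\Bigr)_{1\le j\le p}\in\RR^{2p}.
\]
Then $F_{\widetilde Y}(x)=\Pr(Y\in R^x)$. The set $R^x$ is empty if $w+2x<0$. Otherwise its $j$th side has length at least $c_j(w+2x)$, with equality for $j=1,2$.

\begin{lemma}\label{lem:rigid}
If $R$ is balanced, then $\theta_{\widetilde Y}(s)^2\le C\rho_0$.
\end{lemma}

\begin{proof}
Put $G=F_{\widetilde Y}$ and $\theta=\theta_G(s)$.

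{\bf Step 1}. We choose a location and a scale. Take $x$ with $\sqrt{G(x)}-\sqrt{G(x-s)}\ge\theta/2$, and put $\alpha=G(x)\ge\theta^2/4$. Let $n=\lceil4\alpha/\theta^2\rceil$, so that $4\alpha/\theta^2\le n\le8\alpha/\theta^2$. Let $h=Ks\sqrt n$, where $K$ is a large universal integer to be fixed in Step 4. We have
\[
G(x-s)/\alpha\le\{1-\theta/(2\sqrt\alpha)\}^2\le e^{-2/\sqrt n}.
\]
Since $G$ is log-concave and $h\ge s$,
\begin{equation}\label{eq:left}
G(x-h)\le\alpha\{G(x-s)/\alpha\}^{h/s}\le\alpha e^{-2K}.
\end{equation}
For integers $k\ge1$, (\ref{eq:theta}) gives $\sqrt{G(x+kh)}\le\sqrt\alpha+2kK\sqrt n\,\theta$, and hence
\begin{equation}\label{eq:right}
G(x+kh)\le49\alpha k^2K^2 .
\end{equation}

{\bf Step 2}. Suppose that $w+2x<3h$. Then the first two sides of $R^x$ have length at most $6h$. Lemma \ref{lem:square} gives $\alpha\le CK^2n\rho_0\le CK^2\alpha\rho_0/\theta^2$, which is the assertion. From now on we assume $w+2x\ge3h$, so that every side of $R^{x-h}$ has length at least $h$.

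{\bf Step 3}. For $y\in\RR^p$, define
\[
g_1(y)=\Pr(y+hZ\in R^{x-h}),\qquad g_2(y)=\Pr(y+2hZ\in R^x).
\]
We show that $g_2\le g_1^\beta$ for a universal $\beta\in(0,1)$. Let
\[
z_j=\min\{r_j+c_jx-y_j,\ y_j-l_j+c_jx\}
\]
be the signed distance from $y_j$ to the nearer endpoint of the $j$th side of $R^x$. Then
\begin{equation}\label{eq:g2}
g_2(y)\le\prod_j\Phi(z_j/(2h)).
\end{equation}
Put $\chi(t)=\Phi(t)-\Phi(\min\{t-1,-t\})$. This is an increasing function with values in $(0,1)$. If an interval has length at least $1$ and the origin is at signed distance $t$ from its nearer endpoint, then its standard Gaussian measure is at least $\chi(t)$. The signed distances for $R^{x-h}$ are $z_j-c_jh\ge z_j-2h$, so
\[
g_1(y)\ge\prod_j\chi(z_j/h-2).
\]
The ratio $\log\Phi(t/2)/\log\chi(t-2)$ is continuous and positive. It tends to $1/4$ as $t\to-\infty$ and to $\infty$ as $t\to\infty$. It is therefore bounded below by some $\beta\in(0,1)$, and $g_2\le g_1^\beta$ follows.

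{\bf Step 4}. Suppose that $\rho_0\le e^{-2K}\theta^2/(32K^2)$. By (\ref{eq:subadd}), both $\rho(Y+hZ,Y)$ and $\rho(Y+2hZ,Y)$ are at most $4K^2n\rho_0\le\alpha e^{-2K}$. Together with (\ref{eq:left}), this gives
\[
\Ep[g_2(Y)]\ge\alpha/2,\qquad\Ep[g_1(Y)]\le2\alpha e^{-2K}.
\]
By (\ref{eq:g2}), $g_2\le\Phi(-k/2)$ outside $R^{x+kh}$. On $R^{x+Kh}$ we use Step 3 and H\"older's inequality instead. This gives
\[
\Ep[g_2(Y)]\le(\Ep[g_1(Y)])^\beta G(x+Kh)^{1-\beta}+\sum_{k\ge K}\Phi(-k/2)G(x+(k+1)h).
\]
Inserting (\ref{eq:right}) and dividing by $\alpha$, we get
\[
\tfrac12\le(2e^{-2K})^\beta(49K^4)^{1-\beta}+49K^2\sum_{k\ge K}(k+1)^2\Phi(-k/2).
\]
The right side tends to zero as $K\to\infty$. Fix $K$ so that it is less than $1/2$. This contradiction shows that $\theta^2\le32K^2e^{2K}\rho_0$.
\end{proof}

We can now prove the theorem. Let $X\in\BB(Y,\Delta)$, let $R$ be balanced, and define $\widetilde X$ from $X$ in the same way as $\widetilde Y$. Since $c_j\ge1$, we have $\widetilde X\in\BB(\widetilde Y,\Delta)$. Let $U$ be a centered Gaussian vector in $\RR^{2p}$, independent of $Y$, with independent coordinates, the two associated with $j$ having variance $52\Delta/c_j^2\in[13\Delta,52\Delta]$.

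Replacing $Y$ by $Y+\sqrt{52\Delta}Z$ adds to $\widetilde Y$ a noise vector with the same variances as $U$ and with non-positive covariances. Hence, by Slepian's inequality and (\ref{eq:subadd}),
\[
F_{\widetilde Y+U}(x)\ge\Pr(Y+\sqrt{52\Delta}Z\in R^x)\ge F_{\widetilde Y}(x)-52\rho_0 .
\]
Lemma \ref{lem:rigid} and Proposition \ref{prop:core} now give $\|F_{\widetilde X}-F_{\widetilde Y}\|_\infty\le C\rho_0$. At $x=0$ this reads $|\Pr(X\in R)-\Pr(Y\in R)|\le C\rho_0$.

For general $R$, monotone limits allow us to assume that $R$ is compact with positive side lengths. Relabel the coordinates so that these lengths are non-decreasing, and let $w$ be the second one. Write
\[
[l_1,r_1]=[l_1,r_1+w]\setminus(r_1,r_1+w].
\]
The indicator of $(r_1,r_1+w]$ is the pointwise limit of the indicators of $[r_1+\epsilon,r_1+w+\epsilon]$ as $\epsilon\downarrow0$. So the indicator of $R$ is a pointwise limit of differences of two indicators of balanced rectangles, and the bound holds for $R$ with twice the constant. \qed

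\subsection{Proofs of Corollaries \ref{cor:levy} and \ref{cor:rates}}

Let $M=\max_jY_j$. For any $W$ independent of $Y$ and any $\epsilon>0$,
\begin{equation}\label{eq:shift}
\rmax(Y+W,Y)\le\Ep[\LL(M,\|W\|_\infty)]\le\LL(M,\epsilon)\{1+\Ep\|W\|_\infty/\epsilon\}.
\end{equation}
Both noise vectors in $\kappa_Y(13\Delta)$ satisfy $\Ep\|W\|_\infty\le C\sqrt{\Delta\log p}$. So the upper bound of Corollary \ref{cor:levy} follows from Theorem \ref{thm:max}. The lower bound follows from (\ref{eq:thetakappa}), since
\[
\LL(M,s)\le\sup_x\{F_Y(x+s)-F_Y(x-2s)\}\le6\theta_Y(s).
\]

Next, put $\xi_j=(Y_j-\mu_j)/\sigma_j$ and note that
\begin{equation}\label{eq:abs}
\Ep[\max_j|\xi_j|]\le\Ep|\xi_1|+\Ep[\max_{j,k}(\xi_j-\xi_k)]\le1+2a_p .
\end{equation}
The event $\{l\le Y\le r\}$ says that the maximum of the $2p$-vector $(Y-r,l-Y)$ is at most zero. Apply Corollary \ref{cor:levy} and Theorem \ref{thm:anti}(i) to this vector. In view of (\ref{eq:abs}), we obtain the first bound of Corollary \ref{cor:rates}. The second follows from Theorems \ref{thm:rect} and \ref{thm:anti}(ii). \qed

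\section{Proof of Theorem \ref{thm:anti}}\label{sec:pf3}

Let $\lambda(t)=\phi(t)/\Phi(-t)$. This function is increasing and satisfies $\lambda(t)\le t_++2\phi(0)$. Let $g$ be a standard Gaussian vector, $e_1,\dots,e_N$ unit vectors, and $b\in\RR^N$. Put $\xi_i=e_i^Tg$ and $\xi^*=\max_i\xi_i$. Consider index sets $S$ with one or two elements such that the vectors $(e_i)_{i\in S}$ are linearly independent. Let $\Gamma_S$ be their Gram matrix and $\varphi_S$ the density of $\xi_S=(\xi_i)_{i\in S}$, and define
\[
q_S:=\varphi_S(b_S)\Pr(\xi_k<b_k\text{ for all }k\notin S\mid\xi_S=b_S).
\]
We write $q_i$ for $q_{\{i\}}$.

\begin{lemma}\label{lem:faces}
We have $\sum_iq_i\le\Ep[\lambda(\xi^*)]$ and
\[
\sum_i|b_i|q_i+\sum_{|S|=2}(\det\Gamma_S)q_S\le C\Ep[(1+\xi^*_+)^2].
\]
\end{lemma}

\begin{proof}
Write $g=v+\sum_{i\in S}\alpha_ie_i$, where $v$ is the orthogonal projection of $g$ onto $\{y:e_i^Ty=b_i,\ i\in S\}$. Then $v$ and $\alpha$ are independent, and $v$ has the conditional law of $g$ given $\xi_S=b_S$. Since $\xi_S=b_S+\Gamma_S\alpha$, the density of $\alpha$ is
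\[
(\det\Gamma_S)\varphi_S(b_S)\exp(-\alpha^Tb_S-\alpha^T\Gamma_S\alpha/2).
\]
Let $N_S$ be the event that $\alpha_i>0$ for all $i\in S$ and $e_k^Tv<b_k$ for all $k\notin S$. On $N_S$, the point $v$ is the nearest point to $g$ in the polyhedron $\{y:e_i^Ty\le b_i\text{ for all }i\}$, and $S$ is exactly the set of constraints active at $v$. Hence the events $N_S$ are disjoint.

For $S=\{i\}$ we have $q_i=\lambda(b_i)\Pr(N_S)$, and $b_i<\xi^*$ on $N_S$. This gives the bounds on $\sum_iq_i$ and $\sum_i|b_i|q_i$, because $|t|\lambda(t)$ is bounded for $t\le0$.

For $|S|=2$, let $N'_S$ be the part of $N_S$ on which $\alpha_i\le1/(1+(b_i)_+)$ for $i\in S$. There the exponential factor in the density is at least $e^{-4}$, so
\[
(\det\Gamma_S)q_S\le e^4\Pr(N'_S)\prod_{i\in S}(1+(b_i)_+).
\]
On $N'_S$ we have $\xi_i\ge b_i-1$ for $i\in S$, so the product is at most $(2+\xi^*_+)^2$. Summing over the disjoint events $N_S'$ completes the proof.
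\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anti}]
We may assume that $\Sigma^Y$ is nonsingular, by adding independent $N(0,\epsilon I)$ noise to $Y$ and letting $\epsilon\downarrow0$. Put $\xi_j=(Y_j-\mu_j)/\sigma_j$.

(i) With $b_j=(x-\mu_j)/\sigma_j$, we have $F_Y'(x)=\sum_jq_j/\sigma_j\le\Ep[\lambda(\xi^*)]/\underline\sigma$. Moreover,
\[
\Ep[\lambda(\xi^*)]\le\Ep[\xi^*]+\Ep[(-\xi_1)_+]+2\phi(0)=a_p+3\phi(0)<a_p+6/5 .
\]

(ii) Let $R$ be a compact rectangle with positive side lengths, and put $f(z)=\Pr(Y+z\in R)$. Use the indices $i=\pm1,\dots,\pm p$, with $\xi_{-j}=-\xi_j$ and $\sigma_{-j}=\sigma_j$, and put $\gamma_{ik}=\Ep[\xi_i\xi_k]$. Then $f(z)=P(b):=\Pr(\xi_i\le b_i\text{ for all }i)$, where $b_j+b_{-j}>0$ and $\partial b_{\pm j}/\partial z_j=\mp1/\sigma_j$. On this range of $b$,
\[
\partial_iP=q_i,\qquad\partial_{-i}\partial_iP=0,\qquad\partial_k\partial_iP=q_{\{i,k\}}\quad(k\ne\pm i).
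\]
Differentiating $q_i=\phi(b_i)\Pr(\xi_k-\gamma_{ik}\xi_i<b_k-\gamma_{ik}b_i\text{ for all }k\ne\pm i)$ with respect to $b_i$ gives
\[
\partial_i^2P=-b_iq_i-\sum_{k\ne\pm i}\gamma_{ik}q_{\{i,k\}}.
\]
Since $\tau^2\le\sigma_i^2(1-\gamma_{ik}^2)\le\sigma_i^2$, Lemma \ref{lem:faces} yields
\[
\Bigl|\sum_j\partial_j^2f(z)\Bigr|=\Bigl|\sum_i\sigma_i^{-2}\partial_i^2P(b)\Bigr|\le\frac{C}{\tau^2}\Ep[(1+\max_j|\xi_j|)^2]\le\frac{C(1+a_p)^2}{\tau^2}.
\]
The last step uses (\ref{eq:abs}) and the Gaussian Poincar\'e inequality, which gives $\Var(\max_j|\xi_j|)\le1$. The bound is uniform in $z$ and $R$. By the heat equation, $|\Ep[f(\sqrt tZ)]-f(0)|\le(t/2)\|\sum_j\partial_j^2f\|_\infty$, which proves (ii).
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:glaeser}}

Let $\eta>\|G_s-G\|_\infty$. For an integer $n\ge1$, put $h=s\sqrt n$ and $\nu_k=N(0,ks^2)$. Then
\[
G-G_h=\sum_{k=0}^{n-1}(G-G_s)*\nu_k .
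\]
In particular $\|G-G_h\|_\infty\le n\eta$, and likewise $\|G-G_{2h}\|_\infty\le4n\eta$. For $k\ge1$, the density of $\nu_k$ and its translate by $s$ are at $L^1$ distance at most $k^{-1/2}$. So the $k$th summand changes by at most $\eta k^{-1/2}$ over an interval of length $s$, while the summand with $k=0$ changes by at most $2\eta$. Therefore
\[
G(x+s)-G(x)\le4\eta\sqrt n+G_h(x+s)-G_h(x).
\]
Now $G_h(x)=\int\Phi((x-y)/h)\,dG(y)$, and $\sup_{0\le t\le1}\phi(z+t)\le C\Phi(z/2)$ for all $z\in\RR$. Hence
\[
G_h(x+s)-G_h(x)\le Cn^{-1/2}G_{2h}(x)\le Cn^{-1/2}\{G(x)+4n\eta\}.
\]
Choosing $n=\lfloor G(x)/\eta\rfloor+1$, we get
\[
G(x+s)\le G(x)+C\sqrt{\eta G(x)}+C\eta\le\{\sqrt{G(x)}+C\sqrt\eta\}^2 .
\]
Letting $\eta\downarrow\|G_s-G\|_\infty$ completes the proof. \qed

\end{document}
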